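# The Inner Radius of Univalence of an Ellipse

Claude

*Autonomous unpublished manuscript*

**Abstract.** The inner radius of univalence is determined for the interior and the exterior of every ellipse, and more generally for both sides of any smooth doubly symmetric curve whose curvature is monotone in each quadrant. It is given by the bottom of the spectrum of a Sturm–Liouville problem along one axis. The proof uses a form of Nehari's criterion that restricts only the integrals of the Schwarzian over geodesic segments.

## §1. Introduction.

To a locally univalent meromorphic function $f$ one attaches its *Schwarzian derivative*
$$\mathcal Sf=(f''/f')'-\tfrac12(f''/f')^2 .$$
It is analytic, it vanishes for Möbius transformations, and it obeys the chain rule
$$\mathcal S(f\circ h)=((\mathcal Sf)\circ h)\,h'^2+\mathcal Sh .$$
Any such $f$ is a quotient of two solutions of $u''+\frac12(\mathcal Sf)u=0$. Hence $f$ takes the same value at two points exactly when some nontrivial solution vanishes at both.

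Let $h$ map the unit disk $\mathbb D$ conformally onto a domain $D$ in the sphere, and define the Poincaré density by $\lambda_D(h(z))|h'(z)|=(1-|z|^2)^{-1}$. The *inner radius of univalence* $\sigma(D)$ is the supremum of the numbers $c\ge0$ for which the inequality
$$|\mathcal Sf|\le c\,\lambda_D^2 \tag1$$
forces a locally univalent meromorphic function $f$ to be univalent in $D$. Nehari's criterion [14] and Hille's example [6] say that $\sigma(\mathbb D)=2$. By theorems of Ahlfors [1] and Gehring [5], $\sigma(D)>0$ if and only if $D$ is a quasidisk. Lehtinen [7] showed that $\sigma(D)<2$ unless $D$ is a Möbius image of $\mathbb D$. Lehto's book [11] gives an account of the subject.

Exact values are scarce. They were found for angular domains by Lehto [10] and Lehtinen [7], for triangles and regular polygons by Calvis [3] and Lehtinen [9], and for certain rectangles and hexagons by Miller-Van Wieren [13]. In all of these cases the value is dictated by a corner. In 1985 Lehtinen [8] took up the domains bounded by conic sections, but for ellipses he obtained only estimates. As far as we know, the problem has remained open, and $\sigma(D)$ has not been known for any smooth Jordan domain other than a Möbius image of the disk.

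Our approach comes from a paper of Chuaqui, Duren, and Osgood [4] on valence. Reworking a theorem of B. Schwarz [20], they restrict the differential equation to the hyperbolic geodesic through two points with the same image, pass to the modulus of a solution, and apply Sturm's theorem. The bound so obtained is sharp because the Schwarzian of Hille's function, a multiple of $(1-z^2)^{-2}$, attains its hyperbolic norm along an entire geodesic. In a general domain the geodesics are not all equivalent, and the difficulty is to find the worst one.

In this paper we find it for a class of domains that includes both sides of every ellipse. We first prove a Sturm theorem in which the coefficients are compared only through their integrals over intervals. We then show that, for a doubly symmetric curve with four vertices, the relevant integrals are largest along one axis. The inner radius of the ellipse follows, together with its asymptotic behavior. Two examples conclude the paper.

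## §2. Sturm comparison in the mean.

Hyperbolic length in $\mathbb D$ is measured by $|dz|/(1-|z|^2)$, and $d$ denotes the corresponding distance. In terms of arclength every geodesic has the form $\gamma(s)=T(\tanh s)$, where $T$ is a Möbius self-mapping of the disk, and $|\gamma'|=1-|\gamma|^2$. For a function $\phi$ and a geodesic segment $\gamma$ we write
$$\langle\phi,\gamma\rangle=\operatorname{Re}\int\phi(\gamma(s))\,\gamma'(s)^2\,ds .$$
The segment of the real diameter with midpoint $0$ and length $\ell$ is denoted by $\gamma_\ell$.

Call a real function $p$ on $(-1,1)$ *admissible* if it is continuous and even and $(1-x^2)^2p(x)$ is nonincreasing on $[0,1)$. Let $x_1$ be the first positive zero of the solution of
$$y''+py=0,\qquad y(0)=1,\quad y'(0)=0,$$
with $x_1=1$ if there is none. Nehari's general criterion [16] reads as follows.

**Theorem A.** *Let $p$ be positive and admissible, with $x_1=1$. If $|\mathcal SF(z)|\le2p(|z|)$ in $\mathbb D$, then $F$ is univalent.*

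Schwarz [20] and Beesack and Schwarz [2] showed that pointwise bounds of this kind also keep apart the points where $F$ takes a given value. We need a version that takes account of the argument of $\mathcal SF$ and involves only averages.

**Theorem 1.** *Let $F$ be meromorphic and locally univalent in $\mathbb D$, and let $p$ be admissible. Suppose that*
$$\langle\mathcal SF,\gamma\rangle\le\langle2p,\gamma_\ell\rangle \tag2$$
*for every $\ell>0$ and every geodesic segment $\gamma$ of length $\ell$. If $x_1=1$, then $F$ is univalent. If $x_1<1$, then $d(\alpha,\beta)\ge d(-x_1,x_1)$ for any distinct points with $F(\alpha)=F(\beta)$.*

This contains Theorem A. Indeed, if arclength on a geodesic is measured from the point nearest the origin, then $|\gamma(s)|\ge\tanh|s|$, and (2) follows from the pointwise bound and the monotonicity of $(1-x^2)^2p(x)$.

The proof depends on the following lemma. Its last step is the Riccati argument familiar from Levin's comparison theorem [12].

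**Mean Comparison Lemma.** *Let $P$ be real, continuous, and even on $\mathbb R$, and nonincreasing on $[0,\infty)$. Let $w$ solve $w''+Pw=0$ with $w(0)=1$ and $w'(0)=0$, and let $s_1\le\infty$ be its first positive zero. Let $Q$ be a continuous complex-valued function such that*
$$\operatorname{Re}\int_IQ\,ds\le\int_{-|I|/2}^{|I|/2}P\,ds \tag3$$
*for every compact interval $I$. Then any two zeros of a nontrivial solution of $u''+Qu=0$ are at least $2s_1$ apart.*

*Proof.* Suppose that $a<b$ are consecutive zeros of $u$ with $b-a<2s_1$. On $(a,b)$ put $m=\operatorname{Re}\{u'/u\}$, the logarithmic derivative of $|u|$. Since $(u'/u)'=-Q-(u'/u)^2$, we have
$$-m'\le\operatorname{Re}Q+m^2. \tag4$$
Moreover, $m\to+\infty$ at $a$ and $m\to-\infty$ at $b$.

For $y\ge0$, call an interval $[s',s'']\subset(a,b)$ a *$y$-descent* if $m(s')=y$, $m(s'')=-y$, and $|m|\le y$ throughout. A single point is allowed when $y=0$. One obtains a $y$-descent by taking the first point where $m=-y$ and the last point up to it where $m=y$. The same construction shows that every $y$-descent contains a strictly shorter $\eta$-descent whenever $0\le\eta<y$.

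By compactness there is a shortest $y$-descent; let its length be $2\tau(y)$. Then $\tau(0)=0$, the function $\tau$ is strictly increasing, and
$$\tau^*=\lim_{y\to\infty}\tau(y)\le\tfrac12(b-a)<s_1 .$$
For $0\le s<\tau^*$ define
$$n(s)=\sup\{y:\tau(y)\le s\},\qquad N(s)=\int_0^s(P+n^2).$$
The function $n$ is continuous and nondecreasing, $n(\tau(y))=y$, and $n(s)\to\infty$ as $s\to\tau^*$. We claim that $n\le N$.

Let $I$ be a shortest $y$-descent. For $\eta<y$ it contains an $\eta$-descent, so the subset of $I$ where $|m|>\eta$ has measure at most $2\tau(y)-2\tau(\eta)$. Therefore
$$\int_Im^2\,ds\le2\int_0^y2\eta\,\bigl(\tau(y)-\tau(\eta)\bigr)\,d\eta=2\int_0^{\tau(y)}n^2\,ds .$$
Integrating (4) over $I$ and using (3), we obtain $2y\le2N(\tau(y))$. Thus $n\le N$ on the range of $\tau$, and by continuity on its closure in $[0,\tau^*)$.

On each complementary interval $n$ is constant, so $N$ is concave there because $P$ is nonincreasing. The inequality $n\le N$ holds at both endpoints of such an interval, hence throughout it. This proves the claim.

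Since $0\le n\le N$, we have $N'\le P+N^2$, with $N(0)=0$. The function $M=-w'/w$ is continuous on $[0,\tau^*]$ and satisfies $M'=P+M^2$, with $M(0)=0$. Hence
$$(N-M)'\le(N+M)(N-M),$$
which gives $N\le M$ on $[0,\tau^*)$. But $N\ge n$ is unbounded there, a contradiction. $\square$

*Proof of Theorem 1.* Suppose that $F(\alpha)=F(\beta)$ with $\alpha\ne\beta$, and let $\gamma$ be the geodesic through the two points. The function $\tanh s$ has Schwarzian $-2$, so $\mathcal S(F\circ\gamma)=2Q$, where
$$Q(s)=\tfrac12\,\mathcal SF(\gamma(s))\,\gamma'(s)^2-1 .$$
Some nontrivial solution of $u''+Qu=0$ therefore has two zeros at distance $d(\alpha,\beta)$.

With $x=\tanh s$, put $P(s)=(1-x^2)^2p(x)-1$. Then (2) becomes (3). The solution $w$ of the lemma is $y(x)/\sqrt{1-x^2}$, so $\tanh s_1=x_1$. The lemma gives $d(\alpha,\beta)\ge2s_1$, which is the assertion. $\square$

## §3. Domains with four vertices.

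For $-1\le t\le1$ let
$$\phi_t(z)=\frac1{1-2tz^2+z^4}.$$
On the real diameter, with $x=\tanh s$,
$$(1-x^2)^2\phi_t(x)=\frac1{1+\frac12(1-t)\sinh^22s}. \tag5$$
This is positive, even, and nonincreasing in $|s|$. The modulus of $\phi_t$ may be much larger in other directions, but its integrals over segments are not.

**Segment Lemma.** *If $-1\le t\le1$ and $\gamma$ is a geodesic segment of length $\ell$, then $\langle\phi_t,\gamma\rangle\le\langle\phi_t,\gamma_\ell\rangle$.*

*Proof.* By continuity we may assume that $-1<t<1$. Then $\phi_t$ has four simple poles on the unit circle, at the corners of a rectangle, and $(1-|z|^2)^2|\phi_t(z)|\to0$ as $|z|\to1$. Since $\langle\phi_t,\gamma_\ell\rangle>0$, the quantity $\langle\phi_t,\gamma\rangle$ attains a positive maximum among the segments of length $\ell$.

Write a maximizing segment as $T([-r,r])$, where $r=\tanh(\ell/2)$ and
$$T(z)=\frac{az+b}{\bar bz+\bar a},\qquad |a|^2-|b|^2=1 .$$
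Put $\psi=(\phi_t\circ T)\,T'^2$. Then
$$\langle\phi_t,\gamma\rangle=\operatorname{Re}\int_{-r}^r\psi(x)(1-x^2)\,dx, \tag6$$
and $\psi=1/R$, where
$$R(z)=(\bar bz+\bar a)^4-2t(az+b)^2(\bar bz+\bar a)^2+(az+b)^4 .$$
We will show that $R$ has real coefficients.

Since $z^4\overline{R(1/\bar z)}=R(z)$, we can write
$$R(z)=c_0+c_1z+c_2z^2+\bar c_1z^3+\bar c_0z^4$$
with $c_2$ real. For $-1<x<1$ set $X=2x/(1+x^2)$. Then $\operatorname{Im}R(x)=(1-x^4)\bigl(\operatorname{Im}c_0+\tfrac12X\operatorname{Im}c_1\bigr)$, and so
$$\eta(x):=\operatorname{Im}\psi(x)=\frac{1-x^4}{|R(x)|^2}\,(AX+B),$$
where $A=-\frac12\operatorname{Im}c_1$ and $B=-\operatorname{Im}c_0$.

Now move the segment. For real $\alpha$ and $\beta$, let $J(z)=\alpha(1+z^2)+2\beta z$. The vector field $iJ$ generates a group of Möbius self-mappings of the disk. When $T$ is precomposed with these mappings, the first variation of $\psi$ is $i(J\psi'+2J'\psi)$. The first variation of (6) must vanish, so
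$$\int_{-r}^r(J\eta'+2J'\eta)(1-x^2)\,dx=0 .$$
An integration by parts turns this into
$$(1-r^2)\bigl[J(r)\eta(r)-J(-r)\eta(-r)\bigr]+\int_{-r}^rK\eta\,dx=0, \tag7$$
where
$$J=(1+x^2)(\alpha+\beta X),\qquad K=(1-x^2)J'+2xJ=2(1+x^2)(\alpha X+\beta).$$

Suppose that $(A,B)\ne(0,0)$, and let $X_0=2r/(1+r^2)<1$. There are two cases.

If $\eta$ has no zero in $[-r,r]$, take $\alpha=X_0$ and $\beta=1$. Then $J(-r)=0$, $J(r)>0$, and $K>0$. The left side of (7) has the sign of $\eta$, which is impossible.

If $\eta$ has a zero in $[-r,r]$, then $A\ne0$ and $|B|\le|A|X_0$. Take $\alpha=A$ and $\beta=B$. Then $K\eta\ge0$, with equality at only one point. Also $J$ has the sign of $A$, while $A\eta(r)\ge0\ge A\eta(-r)$. The left side of (7) is positive, which is again impossible.

Hence $A=B=0$, and $R$ has real coefficients. It follows that reflection in the geodesic $T((-1,1))$ permutes the four poles of $\phi_t$. Among the six geodesics joining these poles only the two diagonals cross, and they cross at the origin. The reflection therefore fixes the origin, and $T((-1,1))$ is a diameter $e^{i\theta}(-1,1)$.

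Along this diameter $\phi_t(\gamma)\gamma'^2$ is real, and its value at the origin is $e^{2i\theta}$. So the diameter lies on the real or the imaginary axis. On the imaginary axis $\phi_t(\gamma)\gamma'^2$ is negative, so the maximizing segment lies on the real axis. There (5) shows that the centered segment gives the largest integral. $\square$

We can now compute the inner radius whenever the Schwarzian of the Riemann mapping is a positive combination of the functions $\phi_t$.

**Theorem 2.** *Let $h$ map $\mathbb D$ conformally onto $D$, and suppose that*
$$\mathcal Sh(z)=\int_{[-1,1]}\phi_t(z)\,d\nu(t) \tag8$$
*for a finite measure $\nu\ge0$. Put $V(s)=\frac12(1-x^2)^2\mathcal Sh(x)$, where $x=\tanh s$. Then*
$$\sigma(D)=2\inf_w\frac{\int_{\mathbb R}\bigl(w'^2+(1-V)w^2\bigr)\,ds}{\int_{\mathbb R}w^2\,ds}, \tag9$$
*where $w\not\equiv0$ ranges over the real $C^1$ functions of compact support. Condition (1) with $c=\sigma(D)$ still implies univalence.*

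*If $c>\sigma(D)$, then the even solution of*
$$w''+\bigl(V-1+\tfrac12c\bigr)w=0 \tag{10}$$
*has a first positive zero $s_1$. If $f$ satisfies (1), any two points where it takes the same value are at hyperbolic distance at least $2s_1$ in $D$, and this bound is attained.*

*Proof.* Let $\sigma_*$ denote the right side of (9). By the classical Jacobi criterion, $c\le\sigma_*$ if and only if no nontrivial solution of (10) has two zeros. By Sturm's separation theorem, this holds if and only if the even solution has no zero. For $c=0$ the function $h(\tanh s)$ is a quotient of solutions of (10), and it is injective. Thus $\sigma_*\ge0$.

Fix $c\ge0$ and define
$$2p(x)=\mathcal Sh(x)+\frac c{(1-x^2)^2}.$$
By (5) and (8), $p$ is admissible. The substitution used in the proof of Theorem 1 carries $y''+py=0$ into (10).

If $f$ satisfies (1), then $F=f\circ h$ satisfies $|\mathcal SF-\mathcal Sh|\le c(1-|z|^2)^{-2}$. For a segment $\gamma$ of length $\ell$, the Segment Lemma gives
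$$\langle\mathcal SF,\gamma\rangle\le\langle\mathcal Sh,\gamma\rangle+c\ell\le\langle\mathcal Sh,\gamma_\ell\rangle+c\ell=\langle2p,\gamma_\ell\rangle .$$
Theorem 1 now shows that $f$ is univalent if $c\le\sigma_*$, and it gives the lower bound $2s_1$ if $c>\sigma_*$.

For the converse, let $c>\sigma_*$ and add Hille's Schwarzian to that of $h$. That is, let $F$ be the quotient of the even solution by the odd solution of
$$y''+\frac12\Bigl(\mathcal Sh(z)+\frac c{(1-z^2)^2}\Bigr)y=0,\qquad z\in\mathbb D .$$
Since $|1-z^2|\ge1-|z|^2$, the function $f=F\circ h^{-1}$ satisfies (1). But $F$ vanishes at the two points $\pm\tanh s_1$, whose hyperbolic distance is $2s_1$. Hence $\sigma(D)=\sigma_*$, and the bound $2s_1$ is attained. $\square$

When $D=\mathbb D$ and $c=2(1+\delta^2)$, the even solution is $\cos\delta s$. One recovers Schwarz's bound $\pi/\delta$, which is Theorem A of [4].

Condition (8) has a simple geometric source. Let $\Gamma$ be a $C^\infty$ Jordan curve that surrounds the origin and is symmetric in both coordinate axes. We say that $\Gamma$ has *four vertices* if its curvature is monotone, not necessarily strictly, on the arc in each quadrant. Convexity is not required.

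Let $D$ be either component of the complement of $\Gamma$ in the sphere, and let $\kappa$ be the signed curvature of $\Gamma$ when $D$ lies to the left. The *principal axis* of $D$ is a coordinate axis that meets $\Gamma$ where $\kappa$ is largest.

**Theorem 3.** *Let $D$ be either side of a curve $\Gamma$ with four vertices. Let $h$ map $\mathbb D$ conformally onto $D$, with $h(0)=0$ or $\infty$ and with $h(1)$ on the principal axis. Then (8) holds, and so do the conclusions of Theorem 2. If $D$ is bounded and its principal axis meets it in the real interval $(-a,a)$, then*
$$\sigma(D)=2\inf_u\frac{\int_{-a}^au'(\xi)^2\,d\xi}{\int_{-a}^a\lambda_D(\xi)^2u(\xi)^2\,d\xi}, \tag{11}$$
*where $u\not\equiv0$ ranges over the real $C^1$ functions of compact support in $(-a,a)$.*

*Proof.* By the uniqueness of the Riemann mapping, $h$ is odd and $h(\bar z)$ is the mirror image of $h(z)$ in the principal axis. Thus $\mathcal Sh$ is even and has real Taylor coefficients, and $h$ carries the four quarters of the unit circle to the four arcs of $\Gamma$. By the Kellogg–Warschawski theorem ([18], Theorem 3.6), $h$ is smooth up to the unit circle and $h'\ne0$ there.

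We use the classical relation between the Schwarzian and the derivative of curvature, which underlies the Möbius form of the four-vertex theorem (*cf.* [17]). Put $g(\theta)=h(e^{i\theta})$ and $v=|g'|$. Then $g''/g'=v'/v+i\kappa v$, so $\operatorname{Im}\mathcal Sg=v\kappa'$. The chain rule gives $\mathcal Sg=\frac12-z^2\mathcal Sh(z)$ for $z=e^{i\theta}$. Consequently,
$$\operatorname{Im}\{z^2\mathcal Sh(z)\}=-v\,\frac{d\kappa}{d\theta}\ge0,\qquad 0\le\theta\le\frac\pi2 .$$

Write $z^2\mathcal Sh(z)=G(z^2)$, where $G(\zeta)=\sum_{n\ge1}b_n\zeta^n$. The coefficients are real, so
$$b_n=\frac2\pi\int_0^\pi\operatorname{Im}G(e^{i\vartheta})\,\sin n\vartheta\,d\vartheta .$$
Summing the series gives Robertson's formula [19] for typically real functions:
$$G(\zeta)=\frac2\pi\int_0^\pi\frac{\zeta\,\sin\vartheta\,\operatorname{Im}G(e^{i\vartheta})}{1-2\zeta\cos\vartheta+\zeta^2}\,d\vartheta .$$
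Since $\operatorname{Im}G(e^{i\vartheta})\ge0$ for $0\le\vartheta\le\pi$, this is (8) with $t=\cos\vartheta$.

Finally, suppose that $D$ is bounded and $h(1)=a$. Put $\xi=h(\tanh s)$ and $u(\xi)=w(s)\sqrt{\xi'(s)}$. Then $\lambda_D(\xi)=1/\xi'(s)$ and $\mathcal S\xi=2(V-1)$. An integration by parts gives
$$\int u'^2\,d\xi=\int\bigl(w'^2+(1-V)w^2\bigr)\,ds,\qquad \int\lambda_D^2u^2\,d\xi=\int w^2\,ds .$$
Thus (9) becomes (11). $\square$

## §4. The ellipse.

Let $E$ be the interior and $E^*$ the exterior of the ellipse $x^2/a^2+y^2/b^2=1$, where $a>b$. Put
$$\varepsilon=\frac ba,\qquad \rho=\frac{a-b}{a+b}.$$
Recall (see [15]) that $E$ is mapped conformally onto $\mathbb D$ by
$$g(\xi)=\sqrt k\;\operatorname{sn}\Bigl(\frac{2K}\pi\arcsin\frac\xi{\sqrt{a^2-b^2}}\,;\,k\Bigr),$$
where the modulus $k$ and the quarter period $K$ correspond to the nome $\rho^2$.

**Theorem 4.** (a) *The inner radius $\sigma(E)$ is the largest $c$ for which the even solution of*
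$$u''+\frac c2\Bigl(\frac{g'(\xi)}{1-g(\xi)^2}\Bigr)^2u=0$$
*has no zero in $(-a,a)$.*

(b) *The inner radius of the exterior is $\sigma(E^*)=2+2\Lambda(\varepsilon)$, where $\Lambda(\varepsilon)$ is the lowest eigenvalue in $L^2(\mathbb R)$ of the operator*
$$-\frac{d^2}{ds^2}-\frac{3(1-\varepsilon^2)}{(\cosh2s+\varepsilon)^2}.$$

*Proof.* The curvature of an ellipse is monotone in each quadrant. The principal axis of $E$ is the major axis, on which $\lambda_E=g'/(1-g^2)$. So (a) follows from (11) and the Jacobi criterion.

For $E^*$ the signed curvature is negative, and the principal axis is the minor axis. We may take
$$h(z)=\frac{i(a+b)}2\Bigl(\frac1z-\rho z\Bigr),\qquad \mathcal Sh(z)=\frac{6\rho}{(1+\rho z^2)^2}.$$
With $x=\tanh s$ this gives
$$V(s)=\frac{3\rho(1-x^2)^2}{(1+\rho x^2)^2}=\frac{3(1-\varepsilon^2)}{(\cosh2s+\varepsilon)^2}. \tag{12}$$
Since $V$ is positive and decays exponentially, the bottom of the spectrum of $-d^2/ds^2-V$ is a negative eigenvalue. Now (b) follows from (9). $\square$

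Theorem A would not give (b). The modulus of $\mathcal Sh$ is largest on the imaginary axis, whereas the inner radius is decided on the real axis.

The formulas yield sharp asymptotic values.

**Corollary.** *As $b/a\to0$,*
$$\sigma(E)\sim\frac{64}{\pi^2}\Bigl(\frac ba\Bigr)^2,\qquad \sigma(E^*)\sim\frac{16}\pi\,\frac ba .$$
*For every ellipse $\sigma(E^*)\ge2-8\rho^2$, and $2-\sigma(E^*)\sim8\rho^2$ as $\rho\to0$.*

*Proof.* Take $a=1$ and fix $\xi\in(-1,1)$. When $E$ is magnified about $\xi$ by the factor $1/b$, it converges to a strip of half-width $\sqrt{1-\xi^2}$ as $b\to0$. By Carathéodory's kernel theorem,
$$b^2\lambda_E(\xi)^2\to W(\xi):=\frac{\pi^2}{16(1-\xi^2)} .$$
The ellipse contains the quadrilateral with vertices $\pm1$ and $\xi\pm ib\sqrt{1-\xi^2}$. Since $\lambda_E$ is at most the reciprocal of the distance to the boundary,
$$b^2\lambda_E(\xi)^2\le\frac1{1-\xi^2}+\frac{b^2}{(1-|\xi|)^2}.$$
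Hence $b^2\lambda_E^2=W_b+r_b$, where $W_b=\min\{b^2\lambda_E^2,(1-\xi^2)^{-1}\}$ tends to $W$ pointwise and $0\le r_b\le b^2(1-|\xi|)^{-2}$.

Normalize the functions in (11) by $\int u'^2=1$. Then $u^2\le1-|\xi|$, and Hardy's inequality gives $\int r_bu^2\le4b^2$. Therefore
$$\Bigl|\int(b^2\lambda_E^2-W)u^2\,d\xi\Bigr|\le\int|W_b-W|(1-|\xi|)\,d\xi+4b^2 .$$
The right side is independent of $u$ and tends to $0$ by bounded convergence. The supremum of $\int u^2(1-\xi^2)^{-1}d\xi$ is $\frac12$, because $1-\xi^2$ is a positive solution of $u''+2(1-\xi^2)^{-1}u=0$ that vanishes at $\pm1$. Thus $2b^2/\sigma(E)\to\pi^2/32$, which is the first assertion.

For $\varepsilon=0$, the operator in Theorem 4(b) has the simple isolated lowest eigenvalue $-1$, with eigenfunction $(\cosh2s)^{-1/2}$. The potential depends analytically on $\varepsilon$ in the supremum norm, and $\partial V/\partial\varepsilon=-6\operatorname{sech}^32s$ at $\varepsilon=0$. First-order perturbation theory gives
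$$\Lambda'(0)=\frac{6\int\operatorname{sech}^42s\,ds}{\int\operatorname{sech}2s\,ds}=\frac8\pi ,$$
and the second assertion follows.

Finally, (12) shows that $V/\rho\le3\operatorname{sech}^4s$, with equality in the limit $\rho\to0$. In particular $\int V\le4\rho$. Since $\max w^2\le\|w\|_2\|w'\|_2$, we have
$$\int(w'^2-Vw^2)\,ds\ge\|w'\|_2^2-4\rho\|w\|_2\|w'\|_2\ge-4\rho^2\|w\|_2^2 .$$
So $\Lambda\ge-4\rho^2$. The test function $w=e^{-2\rho|s|}$ gives $\Lambda\le-4\rho^2(1+o(1))$ as $\rho\to0$. $\square$

## §5. Two examples.

The known values for angular domains correspond to the endpoints $t=\pm1$ in (8), and they provide a check on Theorem 2. Let $D$ be a sector of opening $\alpha\pi$.

If $0<\alpha\le1$, take $h(z)=\bigl((1+z)/(1-z)\bigr)^\alpha$. Then $\mathcal Sh=2(1-\alpha^2)\phi_1$ and $V\equiv1-\alpha^2$, so (9) gives Lehto's value $\sigma(D)=2\alpha^2$.

If $1<\alpha<2$, take $h(z)=\bigl((1+iz)/(1-iz)\bigr)^\alpha$. Then $\mathcal Sh=2(\alpha^2-1)\phi_{-1}$ and $V=(\alpha^2-1)\operatorname{sech}^22s$. The positive function $(\cosh2s)^{-(\alpha-1)/2}$ is an eigenfunction of $-d^2/ds^2-V$ with eigenvalue $-(\alpha-1)^2$. So (9) gives Lehtinen's value $\sigma(D)=4\alpha-2\alpha^2$.

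Symmetry in the two coordinate axes is not enough by itself. The function with $h(0)=0$ and $h'(z)=(1+z^4)^{-1/2}$ maps the disk onto a square with sides parallel to the axes, and
$$\mathcal Sh(z)=-\frac{6z^2}{(1+z^4)^2}.$$
Along either axis $V\le0$ and $V\to0$ at infinity, so the right side of (9) equals $2$. The inner radius of a square, however, is $\frac12$ (see [3], [9]). Rectangles thus fall outside Theorem 3, and the inner radius of a long rectangle is not determined here.
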